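\documentclass[pre,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Rigorous results on the internal energy density and the critical point
of the Potts model on the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baek and M\"akel\"a found numerically that the internal energy density of the
critical three-state Potts model on kagome strips depends on the strip width,
contrary to an earlier conjecture. We prove this for $q=3$, for $q=4$, and for
all but finitely many real $q>2$: no positive coupling gives the three
narrowest strips the same energy density. We also prove two-sided bounds on the
critical coupling $K_c$ for every $q\ge2$, including $1.0540<K_c<1.0589$ for
$q=3$. For every $q\ge10^5$, we show that $K_c$ lies strictly between Wu's
conjectured value $K^{\rm Wu}$ and the value predicted by the energy crossing,
and we obtain $K_c-K^{\rm Wu}=1/(6q)+O(q^{-3/2})$. This gives a proof that Wu's
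formula for the critical curve is not exact.
\end{abstract}

\maketitle

\section{Introduction}

The critical point of the $q$-state Potts model is known exactly on the square,
triangular and honeycomb lattices, but on the kagome lattice it is known only
in the Ising case $q=2$~\cite{wu82}. The Hamiltonian is
\begin{equation}
H=-J\sum_{\langle ij\rangle}\delta(S_i,S_j),
\end{equation}
with $q$-valued spins $S_i$ and nearest-neighbor pairs $\langle ij\rangle$. We
set $J=1$ and write $K$ for the inverse temperature and $v=e^K-1$. The
partition function is $Z=\sum_\omega v^{|\omega|}q^{k(\omega)}$, where $\omega$
runs over sets of edges and $k(\omega)$ counts clusters. This defines the model
for real $q\ge1$, and $K_c$ is the threshold for an infinite
cluster~\cite{grimmett}.

Two exact values of $K_c$ concern us here. Wu~\cite{wu79} proposed the coupling
$K^{\rm Wu}$ given by the positive root of
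\begin{equation}
P(v)=v^6+6v^5+9v^4-2qv^3-12qv^2-6q^2v-q^3 .
\label{eq:wu}
\end{equation}
Following an idea of Wosiek~\cite{wosiek}, Baek \emph{et al.}~\cite{bmmk}
conjectured for $q=3$ and $4$ that the internal energy density $u_L$ of a strip
of width $L$ is independent of $L$ at criticality. Then $K_c$ would be the
coupling $K^\times$ at which $u_1=u_2$.

There is strong numerical evidence against both proposals. Deviations from Wu's
formula have been seen for small and large $q$~\cite{ziff,jensen,monroe}.
Jacobsen and Scullard~\cite{js} estimated $K_c=1.0565600(7)$ for $q=3$, a value
later refined by Jacobsen~\cite{jacobsen}, and they reported that the energy
crossings depend on size. Baek and M\"akel\"a~\cite{bm} found by power
iteration that $u_3\ne u_1$ at $K^\times$ for $q=3$. From the drift of crossing
points for $L\le6$, they also inferred $1.0560<K_c<1.0565615$. These
determinations of $K_c$ all extrapolate from finite sizes or finite series. The
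rigorous kagome-specific bounds that we know of concern percolation,
$q=1$~\cite{wierman,wyh}, and they do not exclude Wu's value.

In this work we prove three statements. The main one concerns the energy
density.

(I) \emph{For every real $q>2$, the equation $u_1=u_2$ has exactly one solution
$K^\times>0$. Outside a finite set of values of $q$, which contains neither $3$
nor $4$, we have $u_3(K^\times)\ne u_1(K^\times)$.}

For these $q$ the energy density therefore depends on the width at every $K>0$,
and in particular at $K_c$. The second statement locates $K_c$ without
extrapolation.

(II) \emph{For every $q\ge2$, condition~\eqref{eq:upper} below implies
$K\ge K_c$, and condition~\eqref{eq:lower} implies $K\le K_c$. In particular,}
\begin{equation}
1.0540<K_c(q=3)<1.0589,\qquad 1.1442<K_c(q=4)<1.1539 .
\label{eq:window}
\end{equation}

The first interval is wider than the one inferred in Ref.~\cite{bm}; the gain
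is that it is proved. For large $q$, our bounds are sharp enough to exclude
both proposed values.

(III) \emph{For every $q\ge10^5$ we have $K^{\rm Wu}<K_c<K^\times$. As
$q\to\infty$,}
\begin{equation}
K_c=K^{\rm Wu}+\frac1{6q}+O(q^{-3/2}).
\label{eq:asym}
\end{equation}

To our knowledge, this is the first proof that Eq.~\eqref{eq:wu} does not give
the critical curve.

\section{Method and Result}

\subsection{Mapping to the honeycomb lattice}

Throughout, $q\ge2$, $n=q-1$, $m=q-2$, and
\begin{gather}
C=3v^2+v^3,\qquad B=qv+C,\qquad A=q^2+3qv+C,\nonumber\\
x=B/A,\qquad t=C/A,\qquad X=x^2,\qquad W=mt^2 .
\end{gather}
Differentiation gives
\begin{equation}
\frac{dx}{dv}=\frac{q\,[q^2+6qv+(3q+6)v^2+4v^3]}{A^2},\qquad
\frac{dt}{dv}=\frac{q\,[6qv+(3q+9)v^2+6v^3]}{A^2},
\label{eq:der}
\end{equation}
so $x$ and $t$ increase from $0$ to $1$. Expanding, one also finds
\begin{equation}
A^2(3X+W-1)=qP(v).
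\label{eq:wu2}
\end{equation}
Thus $K^{\rm Wu}$ is the unique solution of $3X+W=1$
(cf.\ Ref.~\cite{wu10}).

The centers of the kagome triangles form a honeycomb lattice. We speak of
\emph{sites} and \emph{bonds} on this lattice, and of \emph{vertices} and
\emph{edges} on the kagome lattice. The vertices are the midpoints of the
bonds. A site is called up or down according to its triangle.

The edges of a triangle connect none of its vertices, a given pair only, or all
three, with total weights $1$, $v$, and $C$. Represent these states by zero,
two, or three half-bonds leaving the center, and let $c$ be the number of
independent cycles of the resulting graph. If $V$ is the set of vertices,
Euler's relation gives $k=|V|-N_{\rm pair}-2N_{\rm all}+c$. For a graph made of
$N_\triangle$ triangles, therefore,
\begin{equation}
Z=q^{|V|}(A/q^2)^{N_\triangle}\,\mathbb E[q^{c}].
\label{eq:cycle}
\end{equation}
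Under $\mathbb E$ the triangles are independent. Two given half-bonds of a
triangle are present with probability $x$, and all three with probability $t$.

Now put
\begin{equation}
s=x^3/t^2,\qquad p=t^2/x^2 .
\end{equation}
Since $AC^2-B^3=q^2v^3(C-q)$, we have $s<1$ when $C>q$, and we assume $C>q$
whenever $s$ is used. Let each site be present with probability $s$ and each
half-bond open with probability $\sqrt p$, and discard the half-bonds of absent
sites. This reproduces $x=sp$ and $t=sp^{3/2}$, and a lone half-bond affects
neither $c$ nor the connections between vertices. The kagome model is thus a
site-bond model on the honeycomb lattice, with site probability $s$ and bond
probability $p$, reweighted by $q^c$. For $q=1$, the relation between
kagome-type lattices and honeycomb site-bond percolation appears in
Ref.~\cite{ziffgu}. Since $c$ is a supermodular function of the site and bond
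variables, the reweighted measure $\phi$ satisfies the FKG inequality, and it
is monotonic in its parameters and boundary conditions~\cite{grimmett}.

\subsection{Internal energy density}

Let $\mathbf a_1$ and $\mathbf a_2$ be primitive lattice vectors at $60^\circ$.
The strips of Refs.~\cite{bmmk,bm} with $L=1,2,3$ are cylinders with
circumference vectors $\mathbf a_1$, $\mathbf a_1+\mathbf a_2$, and
$2\mathbf a_1+\mathbf a_2$. (The last is read off from the ring of spins
$0,2,3,5,6,8$ in Table~I of Ref.~\cite{bm}.) On each of these cylinders the
hexagons can be labeled by integers. The two sites of the $i$th unit cell then
touch the following hexagons:
\begin{align*}
L=1:&\quad \{i,i,i+1\}\ \text{and}\ \{i,i+1,i+1\},\\
L=2:&\quad \{i,i+1,i+2\}\ \text{for both sites},\\
L=3:&\quad \{i,i+1,i+3\}\ \text{and}\ \{i,i+2,i+3\}.
\end{align*}

For integer $q$, the number of $\mathbb Z_q$-valued flows on a graph is $q^c$.
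A finite cylinder is planar, so its flows correspond to colorings of its faces
up to a global shift. Hence $\mathbb E[q^c]$ is a sum over colorings of the
hexagons, in which a site has weight $1$, $x$, or $t$ when it touches one, two,
or three colors. We add one hexagon at a time and record only which of the last
$L$ colors are equal. The resulting transfer-matrix formula is an identity
between rational functions of $q$, so it holds for real $q$ too. If $\lambda_L$
is the largest eigenvalue, Eq.~\eqref{eq:cycle} gives
\begin{equation}
u_L=-\frac{1+v}{3}\,\frac{d}{dv}\ln\left(A^2\lambda_L\right).
\label{eq:u}
\end{equation}

For $L=1$ the matrix is a scalar. For $L=2$ it is
$\left(\begin{smallmatrix}1&nX\\X&X+W\end{smallmatrix}\right)$, which we
symmetrize. Thus
\begin{equation}
\lambda_1=1+nX,\qquad
\lambda_2=\lambda_{\max}(M),\qquad
M=\begin{pmatrix}1&\sqrt n\,X\\ \sqrt n\,X&X+W\end{pmatrix}.
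\label{eq:l12}
\end{equation}
For $L=3$, in the basis $aaa,aab,aba,abb,abc$, the matrix is
\begin{equation}
\begin{pmatrix}
1&nX&0&0&0\\
0&0&x&X&mxt\\
0&0&X&x&mxt\\
X&X+W&0&0&0\\
0&0&xt&xt&X+(q-3)t^2
\end{pmatrix}.
\end{equation}
For $q>2$ it is nonnegative, because $x>t$, and it is primitive. Hence
$\lambda_3$ is simple and analytic in $(q,v)$. Eliminating the eigenvector
gives
\begin{equation}
\lambda_3^2=\left[X+W+\frac{nX^2}{\lambda_3-1}\right]
\left[X+g+\frac{(x+g)^2}{\lambda_3-X-g}\right],\qquad
g=\frac{XW}{\lambda_3-X-(q-3)t^2}.
\label{eq:l3}
\end{equation}
A root for which all three denominators are positive has a positive
eigenvector, and is therefore the largest eigenvalue.

We first show that $u_1$ and $u_2$ cross exactly once when $q>2$. Use $X$ as
the independent variable, and let primes denote $d/dX$. Then
\begin{equation}
W'=m\,\frac CB\,\frac{dt/dv}{dx/dv}.
\label{eq:wprime}
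\end{equation}
The factor $C/B=[1+q/(v^2+3v)]^{-1}$ has a positive derivative. By
Eq.~\eqref{eq:der}, the last factor is a quotient of polynomials with
nonnegative coefficients. The ratios of corresponding coefficients,
$0,\,1,\,(q+3)/(q+2),\,3/2$, increase with the degree, so this quotient
increases too. Hence $W''>0$.

Let $\psi$ be the positive unit eigenvector of $M$. Second-order perturbation
theory for a largest eigenvalue gives
$\lambda_2''\ge\psi^{T}M''\psi=\psi_2^2W''>0$. Now $u_1-u_2$ has the sign of
\begin{equation}
D=\lambda_1\lambda_2'-n\lambda_2,\qquad\text{and}\qquad
D'=\lambda_1\lambda_2''>0 .
\label{eq:D}
\end{equation}
The ratio $\lambda_2/\lambda_1$ tends to $1$ both as $K\to0$ and as
$K\to\infty$, so $D$ has a zero by Rolle's theorem. By Eq.~\eqref{eq:D} this
zero $K^\times$ is unique and simple, and $u_1-u_2$ has the sign of
$K-K^\times$.

\begin{table}
\caption{Energy densities on the two sides of $K^\times$, obtained by
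substituting $v$ into Eqs.~\eqref{eq:u}, \eqref{eq:l12} and \eqref{eq:l3} and
rounding to six decimals. Equation~\eqref{eq:l3} is differentiated implicitly.}
\begin{tabular*}{0.85\textwidth}{@{\extracolsep{\fill}}cccccc}
\hline
$q$ & $v$ & $-u_1$ & $-u_2$ & $\lambda_3$ & $-u_3$\\\hline
3 & $v_-=1.87628$ & 1.629535 & 1.629529 & & \\
3 & $v_+=1.87635$ & 1.629553 & 1.629560 & 1.127385 & 1.629515\\
4 & $v_-=2.15614$ & 1.560768 & 1.560760 & & \\
4 & $v_+=2.15620$ & 1.560784 & 1.560790 & 1.143953 & 1.560703\\\hline
\end{tabular*}
\label{table:energy}
\end{table}

For $q=3$ and $4$, Table~\ref{table:energy} shows that
$v^\times=e^{K^\times}-1$ lies between $v_-$ and $v_+$, in agreement with
Ref.~\cite{bmmk}. For integer $q$ each $u_L$ is nonincreasing in $K$, because
$\ln Z$ is convex. The table therefore gives
\begin{equation}
u_3(v^\times)\ge u_3(v_+)>u_1(v_-)\ge u_1(v^\times).
\label{eq:chain}
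\end{equation}

Since the zero of $D$ is simple, $v^\times(q)$ is real analytic on
$(2,\infty)$, and so is $\Delta(q)=u_3(v^\times)-u_1(v^\times)$. The function
$\Delta$ is also semialgebraic, being defined by polynomial equations and
inequalities. Its zero set is therefore a finite union of points and intervals.
An interval would force $\Delta\equiv0$ by analyticity, contradicting
Eq.~\eqref{eq:chain}. This proves (I).

\subsection{Bounds on the critical point}

We compare the kagome model with a self-dual model on the martini lattice, as
Wierman, Yu, and Huang did for percolation~\cite{wyh}. The substitution
method~\cite{wierman} used there relies on the independence of different cells,
which fails for $q>1$. We replace it by the following comparison, stated in
terms of
\begin{equation}
h(s,p)=\frac{s(2p^2+mp^3)}{1+nsp^2}.
\end{equation}

\emph{In a finite site-bond model, let a site $o$ have probability $s$ and
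three bonds of probability $p$. Change these to $\tilde s$ and $\tilde p$,
where $\tilde s\tilde p^2\ge sp^2$ and $h(\tilde s,\tilde p)\ge h(s,p)$. Then
the connection probability $\phi(a\leftrightarrow b)$ does not decrease, for
any sites $a,b\ne o$.}

To prove this, let $\xi$ be the partition of the far ends of the three bonds
induced by the rest of the configuration. Summing over the states of $o$ and
its bonds gives the factor
\begin{equation}
\zeta(\xi)=1,\qquad 1+nsp^2,\qquad\text{or}\qquad 1+3nsp^2+nmsp^3,
\end{equation}
when $\xi$ has three, two, or one blocks. The successive ratios are $1+nsp^2$
and $1+nh(s,p)$. The hypothesis thus says that $R=\tilde\zeta/\zeta$ does not
decrease when blocks merge.

Let a superscript $+$ refer to the graph with an extra, always open bond from
$a$ to $b$. Then $Z^+/Z=1+n\phi(a\leftrightarrow b)$. The density of $\phi^+$
with respect to $\phi$ is proportional to the increasing function
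$1+n\mathbf 1_{a\leftrightarrow b}$, and $\xi^+$ is at least as coarse as
$\xi$. By the FKG inequality,
\begin{equation}
\frac{\tilde Z^+}{Z^+}=\phi^+[R(\xi^+)]\ge\phi^+[R(\xi)]\ge\phi[R(\xi)]
=\frac{\tilde Z}{Z}.
\end{equation}
Hence $\tilde Z^+/\tilde Z\ge Z^+/Z$, as claimed. The graph was arbitrary, so
$b$ may be a wired boundary.

Let $\mathcal M(\rho)$ be the model in which up sites have probability $s$,
down sites are always present, and bonds have probability $\rho$. Define
$\rho_*$ by
\begin{equation}
s(3\rho_*^2+m\rho_*^3)=1 .
\label{eq:sd}
\end{equation}
At $\rho=\sqrt p$ the left-hand side equals $3x+mt$, which exceeds $1$ because
$C>q$. Hence $\rho_*<\sqrt p$, and an up site with its three bonds is
equivalent to a kagome triangle with three legs of probability
$\rho_*/\sqrt p$. So $\mathcal M(\rho_*)$ is an ordinary ferromagnetic
random-cluster model on the martini lattice.

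Its three-terminal cells occupy alternate faces of a triangular lattice. A cell
has random-cluster weight $c_0=1-3s\rho_*^2+2s\rho_*^3$ for connecting no
terminals and $c_3=q^2s\rho_*^3$ for connecting all three.
Equation~\eqref{eq:sd} reads $c_3=qc_0$, which is the self-duality condition of
Refs.~\cite{wulin,chayes}. It means that, up to a rotation, connections between
terminals have the same law in the free measure as in the dual of the wired
measure, and likewise with free and wired exchanged.

We use two known theorems, valid for $q\ge1$. First, for $K<K_c$ on a
transitive lattice, the probability that the center of a wired ball is
connected to its boundary decays exponentially in the radius (Theorem~1.2 of
Ref.~\cite{drt}). Second, a translation-invariant FKG measure on a doubly
periodic planar graph cannot have both a unique infinite cluster and a unique
infinite dual cluster (Sheffield's theorem, Theorem~1.5 of Ref.~\cite{drt}).
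Infinite clusters in the free and wired measures are unique~\cite{grimmett}, so
$\mathcal M(\rho_*)$ has the following properties.

(a) Its free measure has no infinite cluster. Otherwise the wired measure and
its dual would both have one.

(b) In its wired measure, the cluster radius does not have an exponential tail.
Otherwise the dual of the free measure would have such a tail, and the Peierls
argument would contradict (a).

Every bond belongs to exactly one down site. We may therefore pass between the
kagome model and $\mathcal M(\rho)$ by changing $(s,p)$ into $(1,\rho)$ at one
down site after another. Moving an endpoint from an up site to an adjacent
vertex or down site changes a connection probability by at most a bounded
factor, by the FKG inequality.

For the upper bound take $\rho=\sqrt s\,p$. Then $\rho^2=sp^2$ and
$h(1,\rho)\le h(s,p)$, so connections are at least as likely in the kagome
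model as in $\mathcal M(\rho)$. The condition $\rho\ge\rho_*$ is
\begin{equation}
3x^2+m\,t\,x^{3/2}\ge1\qquad(C>q).
\label{eq:upper}
\end{equation}
When it holds, (b) rules out exponential decay in the wired kagome model, and
so $K\ge K_c$.

For the lower bound, suppose that some $\rho>0$ satisfies
\begin{equation}
\rho^2\ge sp^2,\qquad h(1,\rho)\ge h(s,p),\qquad s(3\rho^2+m\rho^3)\le1
\qquad(C>q).
\label{eq:lower}
\end{equation}
Then $\rho\le\rho_*$, and connections in the kagome model are at most as likely
as in $\mathcal M(\rho_*)$. By (a), the free two-point function tends to zero
at large distance, and so $K\le K_c$. For $q=2$, both criteria reduce to the
exact critical condition $3x^2=1$.

For $q=3$ and $v=1.8831$ we have $x=0.530817$ and $t=0.400238$, and the
left-hand side of Eq.~\eqref{eq:upper} is $1.00009$. For $q=4$ and $v=2.1704$
the corresponding numbers are $0.497547$, $0.366802$, and $1.00012$.
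Table~\ref{table:lower} verifies Eq.~\eqref{eq:lower} at $v=1.8692$ and
$v=2.14$, respectively. Taking $K=\ln(1+v)$ gives Eq.~\eqref{eq:window} and
proves (II).

\begin{table}
\caption{Values satisfying Eq.~\eqref{eq:lower}. In both rows
$\rho^2-sp^2>0.003$.}
\begin{tabular*}{0.95\textwidth}{@{\extracolsep{\fill}}cccccccc}
\hline
$q$ & $v$ & $s$ & $p$ & $\rho$ & $h(s,p)$ & $h(1,\rho)$ &
$s(3\rho^2+m\rho^3)$\\\hline
3 & 1.8692 & 0.933567 & 0.565650 & 0.54935 & 0.479758 & 0.479777 & 0.99998\\
4 & 2.14 & 0.915217 & 0.537767 & 0.52 & 0.453738 & 0.453852 & 0.99980\\\hline
\end{tabular*}
\label{table:lower}
\end{table}

\subsection{Large $q$}

We now derive two further criteria by contour counting, in the spirit of the
large-$q$ analysis of hypercubic lattices~\cite{laanait}. They agree with each
other through order $1/q$. Write $r=\sqrt q$ and assume $v\ge r$.

For the lower bound, define
\begin{equation}
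\tau=\frac{r(1+v)^3}{A},\qquad b=\frac{1+v}{q+v},\qquad
\gamma=\frac b{\tau^2},\qquad
\eta=3\gamma^2+\frac{200\gamma^3}{1-10\gamma}.
\end{equation}
We claim that
\begin{equation}
10\gamma<1\quad\text{and}\quad\tau^2(1+\eta)<1
\qquad\Longrightarrow\qquad K\le K_c .
\label{eq:critA}
\end{equation}

Take a finite induced subgraph of the kagome lattice with free boundary
conditions. A connected set $\Sigma$ of vertices is also a connected set of
honeycomb bonds. Let it have $N_j$ sites of degree $j$. Then
$2|\Sigma|=N_1+2N_2+3N_3$, and $\Sigma$ spans $N_2+3N_3$ edges. The argument
leading to Eq.~\eqref{eq:cycle}, together with $q^c\ge1$, shows that the
partition function of $\Sigma$ is at least
$q^{|\Sigma|}(A/q^2)^{N_3}(1+v/q)^{N_2}$. The configurations that connect
$\Sigma$ have total weight at most $q(1+v)^{N_2+3N_3}$. Conditioning on all
edges leaving $\Sigma$ being closed, we obtain
\begin{equation}
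\phi(\Sigma\text{ is a cluster})\le q\,\tau^{N_3}b^{N_2}r^{-N_1}
\le q\,\tau^{N_3}b^{N_1+N_2},
\end{equation}
where we used $b\ge1/r$, which follows from $v\ge r$.

Draw the hexagons with two vertical sides, so that their lowest points form one
sublattice. Let $\nu$ be the number of sites of $\Sigma$ on this sublattice.
Counting bonds at these sites gives
$|\Sigma|\le3\nu\le|\Sigma|+2(N_1+N_2)$, and hence $N_3\ge2\nu-2(N_1+N_2)$.
Since $\tau<1$,
\begin{equation}
\phi(\Sigma\text{ is a cluster})\le q\,\tau^{2\nu}\gamma^{N_1+N_2}.
\label{eq:animal}
\end{equation}

Walk around a face of $\Sigma$, keeping the face on the left. The walk turns
left by $60^\circ$ whenever the left-hand bond belongs to $\Sigma$. Otherwise
it turns right by $60^\circ$ at a site of degree two, or reverses at a site of
degree one. Call these last two events \emph{corners}. Each site of degree one
or two gives exactly one corner of exactly one face.

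Between consecutive corners, the walk follows one hexagon for one to five
bonds. There are thus at most ten choices for the next corner and its type. At
most $6\cdot10^j$ outer faces have $j$ corners, up to translation.

Call a bounded face other than a hexagon a \emph{hole}. Its total turning is
$360^\circ$. If it has $j_1$ corners of degree one and $j_2$ of degree two,
then $6\le4(j_1+j_2)-3j_1-j_2=j_1+3j_2$. So a hole has $j\ge2$ corners.
Equality forces $j_2=2$ and two stretches of five bonds, which describes a
single missing bond. There are three such holes up to translation. For $j\ge3$
there are at most $6\cdot10^{j-1}/j\le2\cdot10^{j-1}$, because the last stretch
is determined by the others and the walk can start at any of the $j$ corners.
The sum of $\gamma^j$ over holes up to translation is therefore at most $\eta$.

Anchor each hole at the leftmost of its lowest sites. This is one of the $\nu$
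sites above, and different holes have different anchors. List these $\nu$ sites
row by row from the bottom. For each, record either the shape of the hole
anchored there or a blank. The outer face and this word determine $\Sigma$:
during the scan, a lattice site is skipped precisely when it lies inside the
outer face or inside a hole already recorded. At most $|\Sigma|\le3\nu$
translates of $\Sigma$ contain a given vertex. By Eq.~\eqref{eq:animal}, the
mean size of the cluster of that vertex is at most
\begin{equation}
q\sum_{j\ge1}6(10\gamma)^j\sum_{\nu\ge1}(3\nu)^2\,[\tau^2(1+\eta)]^\nu<\infty ,
\end{equation}
uniformly in the volume. This proves Eq.~\eqref{eq:critA}.

For the upper bound, we use the site-bond model and define
\begin{equation}
z=\frac{1-p}{qp},\qquad \hat p=p(1+z),\qquad \sigma=s\hat p,\qquad
G=qs^2\hat p^{\,3}=qt^2(1+z)^3,\qquad
\eta^*=\frac{s(4\sigma)^3}{1-4\sigma}.
\end{equation}
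We claim that
\begin{equation}
4\sigma<1\quad\text{and}\quad G>1+\eta^*
\qquad\Longrightarrow\qquad K\ge K_c .
\label{eq:critB}
\end{equation}

Take a large patch of hexagons whose boundary sites are present and whose
boundary bonds are open. Then $c$ is the number of bounded faces of the open
graph, and we regard each such face as a set of hexagons. Let $F$ be a
connected set of hexagons with $e$ interior bonds and $w$ interior sites.
Condition on its boundary sites being present and its boundary bonds open, so
that the inside and the outside decouple.

The inside configurations in which $F$ is a single face have total weight at
most $q$. If all interior sites are present and $d$ interior bonds are closed,
$F$ contains at least $|F|-d$ faces. The inside partition function is therefore
at least $s^w\hat p^{\,e}q^{|F|}$.

Suppose that $F$ has outer perimeter $\ell_0$ and $y$ holes, with perimeters
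$\ell_1,\dots,\ell_y$. Then $6|F|-2e=\sum_{i=0}^y\ell_i$ and $|F|-e+w=1-y$.
Consequently
\begin{equation}
\phi(F\text{ is a face})\le q^{1-|F|}s^{-w}\hat p^{\,-e}
=\frac qs\,G^{-|F|}\,\sigma^{\ell_0/2}\prod_{i=1}^y s\,\sigma^{\ell_i/2}.
\end{equation}
A honeycomb polygon has even length $\ell\ge6$, and there are at most $2^\ell$
of that length up to translation. So the sum over outer boundaries converges,
and the sum of $s\sigma^{\ell/2}$ over holes is at most $\eta^*$.

Scan the hexagons row by row from left to right, and anchor each hole at the
hexagon of $F$ just before its first hexagon. As above, $F$ is determined by
its outer boundary and a word of length $|F|$. The probability that a given
hexagon lies in a face of size $N$ is thus at most a constant times
$N[(1+\eta^*)/G]^N$, uniformly in the patch. With probability at least $1/2$, a
sufficiently large fixed box is then surrounded by no face, and is therefore
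connected to the boundary of the patch. This proves Eq.~\eqref{eq:critB}.

It remains to evaluate the two criteria. Let $q\ge10^5$, so that $r>316$. We
have $P(r)=-2r^5-3r^4<0$, whereas at $v=r+1$,
\begin{equation}
P(v)=4v^5+10v^4+6v^3-3v^2-1>4v^5 .
\label{eq:Pplus}
\end{equation}
Wu's root thus lies in $(r,r+1)$. On this interval,
\begin{equation}
2-\frac5r\le\frac BC\le2,\qquad
1-\frac3q\le\frac{C}{(1+v)^3}\le1,\qquad
\frac1r\le b\le\frac{r+2}{r^2}.
\label{eq:est}
\end{equation}
At $K^{\rm Wu}$ we have $A^2=3B^2+mC^2$, and therefore
\begin{equation}
\tau^{-2}=\frac{C^2}{(1+v)^6}\left[1+\frac{3(B/C)^2-2}{q}\right],\qquad
G=\frac{(1+z)^3}{1+3z+1/q},\qquad z=\frac{(B/C)^2-1}{q}.
\label{eq:atwu}
\end{equation}
Equation~\eqref{eq:est} now gives $1+3.8/q\le\tau^{-2}\le1+10/q$. Hence
$\gamma\le1.007/r<0.0032$ and $\eta<3.75/q$. The hypothesis of
Eq.~\eqref{eq:critA} holds at $K^{\rm Wu}$, and by continuity slightly above
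it. Thus $K_c>K^{\rm Wu}$.

Next, let $K_1>K^{\rm Wu}$ be the coupling at which $X+W=1$. By
Eq.~\eqref{eq:wu2}, $A^2(X+W-1)=qP-2B^2$. This is positive at $v=r+1$, by
Eq.~\eqref{eq:Pplus} and $B\le2C$, so Eq.~\eqref{eq:est} applies at $K_1$.
There
\begin{equation}
G=\frac{(1+z)^3}{1+z-1/q}\ge(1+z)^2>1+\frac5q .
\end{equation}
Moreover $x\le2t\le2/\sqrt m$ and $s\le4x$. Both $s$ and $4\sigma=4x(1+z)$ are
therefore below $8.01/r$, which gives $\eta^*<4300/q^2<1/q$. By
Eq.~\eqref{eq:critB}, $K_c\le K_1$.

At $K_1$ the diagonal entries of $M$ are equal, so $\psi=(1,1)^T/\sqrt2$ and
$\lambda_2'=\sqrt n+(1+W')/2$. In Eq.~\eqref{eq:der}, the first bracket is at
least $4r^4$ and the second is at most $3.06r^4$. Since $C/B<0.5041$,
Eq.~\eqref{eq:wprime} gives $W'<0.386n$, and so $\lambda_2'<0.197n$. Also
$\lambda_1\le1+4n/m<5.001$ and $\lambda_2>1$. Thus $D<0$ at $K_1$, and
$K_c\le K_1<K^\times$.

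Finally, put $K=K^{\rm Wu}+\kappa/q$ with $|\kappa|\le1$. In this range, both
$\ln\tau^2$ and $\ln G$ have derivative $6+O(1/r)$ with respect to $K$.
Equations~\eqref{eq:est} and \eqref{eq:atwu} then give
\begin{align}
\tau^2&=1+\frac{6\kappa-4}{q}+O(r^{-3}), & \eta&=\frac3q+O(r^{-3}),\nonumber\\
G&=1+\frac{6\kappa-1}{q}+O(r^{-3}), & \eta^*&=O(r^{-4}).
\end{align}
For a suitable constant $c_1$ and large $q$, Eq.~\eqref{eq:critA} applies at
$\kappa=1/6-c_1/r$, and Eq.~\eqref{eq:critB} applies at $\kappa=1/6+c_1/r$.
This yields Eq.~\eqref{eq:asym} and completes the proof of (III).

\section{Summary}

We have proved that the internal energy density of the kagome Potts model
depends on the strip width at every positive coupling, for $q=3$, for $q=4$,
and for all but finitely many real $q>2$. We have not identified the
exceptional values. At the critical point there are none with $q\ge10^5$,
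because $K_c<K^\times$ there. In the same range, Wu's value is strictly below
$K_c$, and the difference is asymptotic to $1/(6q)$. For $q=3$ we have proved
$1.0540<K_c<1.0589$. This interval contains Wu's value, so for three states the
evidence against his formula remains numerical.

\end{document}
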